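\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Sequential commutation without matrix approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are II$_1$ factors which are not Connes embeddable, have continuum many sequential commutation orbits, and are not generated by any one orbit. Thus positive 1-bounded entropy is not the only obstruction to having a single orbit. The examples are free products $P*L(\Z)$ in which the generator of $L(\Z)$ is free from the entire malnormal closure of $P^\cU$ in the ultrapower. They realize infinitely many elementary equivalence classes. We also show that having one orbit passes from $M$ to $M^t$ for $t\geq1$, and that having one orbit after a large amplification is a linear property of the ultrapower, invariant under finite index inclusions.
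\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a II$_1$ factor. Form a graph on the Haar unitaries of $M^\cU$ by joining those which commute. Its connected components, intersected with $M$, are the \emph{sequential commutation orbits} of Kunnawalkam Elayavalli and Patchell \cite{KEP}. For separable $M$ their number $\fO(M)$ is $1$ or $\mathfrak c$, and it depends only on the elementary equivalence class of $M$. Factors with property Gamma and the exotic factors of \cite{CIKE} have one orbit.

It is much harder to show that a factor has more than one orbit, because paths of every length must be excluded. The freeness theorem of Houdayer and Ioana \cite{HI} applies to arbitrary free products, but it only excludes paths of length at most three. Jekel and Kunnawalkam Elayavalli \cite{JKE} treat paths of any length in free products of Connes embeddable algebras. To our knowledge, in every example where $\fO(M)>1$ has been proved, the reason is positivity of the 1-bounded entropy $h$ of Jung and Hayes \cite{Jung,Hayes}, for $M$ or for its ultrapower. In particular all of these examples are Connes embeddable.

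Problem 26 of \cite{KE} asks whether a factor without entropy can have continuum many orbits, and whether it can fail to be generated by a single orbit. We show that both happen for factors with $h(M)\leq0$.

Call a von Neumann subalgebra $Q\subset M^\cU$ \emph{malnormal} if it contains every unitary $x\in M^\cU$ for which $xQx^*\cap Q$ is diffuse. Intersections of malnormal subalgebras are malnormal, so every subalgebra has a \emph{malnormal closure}. A malnormal subalgebra contains the whole orbit of each of its Haar unitaries.

\begin{main}\label{A}
There is a separable II$_1$ factor $P$, not Connes embeddable, such that $M=P*L(\Z)$ has the following properties.
\begin{enumerate}
\item The generator $z$ of $L(\Z)$ is free from the malnormal closure of $P^\cU$ in $M^\cU$.
\item $\fO(M)=\mathfrak c$, although $h(M)=h(M^\cU)=-\infty$.
\item No orbit in $M^\cU$ generates a von Neumann algebra containing $M$.
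\end{enumerate}
Moreover, there is a sequence $(M_j)$ of such factors in which $M_i$ embeds in no ultrapower of $M_j$ for $i<j$.
\end{main}

The copies $P$ and $zPz^*$ generate $P*P$ inside $M$. So (1) also shows that the orbits issuing from the two sides of $P*P$ are freely independent. This is a non-embeddable instance of \cite[Problem 27]{KE}.

These factors have no microstates to count. Instead we extract from the counting argument a computably enumerable list of forbidden configurations. We show that their absence forces (1), even though the malnormal closure is built by a transfinite process. The theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP} then provides a non-embeddable algebra in which none of them occurs. This use of undecidability is due to Goldbring and Hart \cite{GH}. It was applied to L\"uck's determinant conjecture by Manzoor \cite{Man} and, closest in spirit to our argument, to surjunctivity by Bowen and Chapman \cite{BC}. The covering estimates are effective versions of those in \cite{Jung,Hayes}, and combining them with concentration to obtain freeness follows \cite{JKE}.

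Our second result concerns \cite[Problem 29]{KE}, which asks whether $\fO(M)=\fO(M^t)$. Fix an orbit $O$ in $M^\cU$. Let $G(M)$ be the group generated by the unitaries of $M^\cU$ that commute with some element of $O$, and let $\fA(M)$ be its linear span, with no closure taken. Say that $M$ is \emph{linearly connected} if $\fA(M)=M^\cU$. All orbits in $M^\cU$ are unitarily conjugate, so this does not depend on $O$.

\begin{main}\label{B}
Let $M$ be a separable II$_1$ factor.
\begin{enumerate}
\item If $\fO(M)=1$, then $\fO(M^t)=1$ for all $t\geq1$.
\item $\fO(M^t)=1$ for some $t>0$ if and only if $M$ is linearly connected.
\item A finite index subfactor of $M$ is linearly connected if and only if $M$ is.
\end{enumerate}
\end{main}

These results fall short of the main open questions on the subject. The algebra $P$ is not explicit, and the entropy in Theorem \ref{A} is $-\infty$. Problem 26 remains open for Connes embeddable factors, that is, with $h(M)$ exactly $0$. We do not decide whether $\fO(M)=1$ passes to corners. Nor do we prove the conjecture of \cite{KEP} that the $n$-handle factor has commutation diameter at least $n+1$. The method cannot reach that conjecture, since a finite piece of a handle already implies a bound on microstates that an algorithm can verify.

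\subsection*{Structure of the paper}
Section 2 collects the results we quote. Section 3 constructs the list of forbidden configurations. Theorem \ref{A} is proved in Section 4 and Theorem \ref{B} in Section 5.

\section{Preliminaries}

\subsection{Orbits in ultrapowers}
Throughout, $\cU$ is a free ultrafilter on $\mathbb N$. We write $U(M)$ and $\cH(M)$ for the unitaries and the Haar unitaries of $M$. The algebra $\M_n$ carries its normalized trace $\tr$ and the associated norm $\|\cdot\|_2$. A separable tracial von Neumann algebra is \emph{embeddable} if it has a trace-preserving embedding in a matrix ultraproduct. An algebra containing a non-embeddable subalgebra has no microstates, so its 1-bounded entropy is $-\infty$.

\begin{fact}[{\cite[Proposition 2.1]{KEP}}]\label{conj}
If $M$ is a II$_1$ factor, any two trace-preserving embeddings of a separable hyperfinite algebra in $M^\cU$ are unitarily conjugate. In particular, so are any two Haar unitaries of $M^\cU$.
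\end{fact}

\begin{fact}[{\cite[Propositions 3.7 and 4.1, Theorems 6.3 and 6.5]{KEP}}]\label{dich}
For a separable II$_1$ factor $M$ we have $\fO(M)\in\{1,\mathfrak c\}$. The value is $1$ if and only if the commutation graph on $\cH(M^\cU)$ is connected. This is the case if $M$ has property Gamma.
\end{fact}

\subsection{Conditions}
A \emph{polynomial} in unitary variables means a $*$-polynomial with coefficients in $\mathbb Q+i\mathbb Q$. A \emph{condition} $\varphi(v)$ on a tuple $v$ of unitaries is a statement of the form
\[
\text{there are unitaries } w_1,\dots,w_r \text{ with } f_1(v,w)>0,\ \dots,\ f_s(v,w)>0,
\]
where each $f_j$ is a rational polynomial in the real and imaginary parts of finitely many traces of words. We write $M\models\varphi(v)$ if such witnesses $w$ exist in $M$.

Conditions are closed under finite conjunctions and existential quantification. A condition that holds in a tracial ultraproduct holds for unitary lifts in almost every coordinate, because the inequalities are strict.

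Suppose $M$ is generated by a set of unitaries. Then the elements $e^{ih}$, with $h$ a self-adjoint polynomial in these generators, are $\|\cdot\|_2$-dense in $U(M)$. Indeed, $\|e^{ih}-e^{ih'}\|_2\le\|h-h'\|_2$. So witnesses can always be chosen of this form.

\subsection{Random unitaries}
Let $Z_n$ be Haar distributed in $U(n)$.

\begin{fact}[{\cite[Corollary 17]{MM}}]\label{conc}
If $F:U(n)\to\mathbb C$ is $L$-Lipschitz for $\|\cdot\|_2$, then
\[
\mathbb P\big(|F(Z_n)-\E F(Z_n)|\geq L\ee\big)\leq4e^{-n^2\ee^2/24}.
\]
\end{fact}

This is the cited inequality applied to the real and imaginary parts of $\pm F$.

\begin{fact}[\cite{Voi}]\label{free}
Let $n_j\to\infty$, and let $b_j\in U(n_j)^k$ converge in $*$-moments to $b$. Then $(b_j,Z_{n_j})$ converges in $*$-moments, in probability and in expectation, to $(b,z)$, where $z$ is a Haar unitary free from $b$. Also, free products of embeddable algebras are embeddable.
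\end{fact}

\subsection{Undecidability}
We use the synchronous form of $\mathrm{MIP}^*=\mathrm{RE}$.

\begin{thm}[\cite{MIP}; see also \cite{GH}]\label{mip}
There is an algorithm which assigns to each Turing machine $e$ a finite free product $\Gamma_e$ of copies of a group $(\Z/2\Z)^d$ and a self-adjoint element $f_e\in\mathbb Q[\Gamma_e]$ with the following property. The supremum of $\tr\pi(f_e)$ over finite dimensional unitary representations $\pi$ equals $1$ if $e$ halts, and is at most $1/2$ otherwise.
\end{thm}

Here each free factor encodes the measurement associated with one question of a nonlocal game, and $f_e$ encodes the winning probability.

For a tracial state $\chi$ on $\mathbb C[\Gamma_e]$, let $N_\chi$ be its GNS von Neumann algebra. Finite partitions of unity lift from matrix ultraproducts, so representations of $\Gamma_e$ do too. Hence
\begin{equation}\label{nonemb}
\text{if $e$ does not halt and $\chi(f_e)>1/2$, then $N_\chi$ is not embeddable.}
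\end{equation}

\section{Certificates and the malnormal closure}

\subsection{Definitions and a covering lemma}
We consider conditions $\varphi(a,x)$ in one distinguished variable $x$ and finitely many parameters from a list $a=(a_1,a_2,\dots)$.

For a polynomial $p=\sum_w c_ww$, put $L(p)=\sum_w(|\operatorname{Re}c_w|+|\operatorname{Im}c_w|)\,|w|$, where $|w|$ is the length of the monomial $w$. For tuples of unitaries we have $\|p(y)-p(y')\|_2\le L(p)\max_i\|y_i-y_i'\|_2$.

\begin{defn}
\emph{Certificates} are the triples $(\varphi,\ee,\eta)$ generated by the following rules. The numbers $\ee,\eta,\delta$ are positive rationals.
\begin{enumerate}
\item[(C0)] If $\varphi$ is the condition $\|x-a_i\|_2<\ee/2$, then $(\varphi,\ee,\eta)$ is a certificate.
\item[(C1)] Let $(\varphi_i,\delta,\eta/s)$ be certificates for $1\le i\le s$. Let $p$ be a polynomial in $s$ variables with $L(p)\delta\le\ee/2$. Then $(\varphi,\ee,\eta)$ is a certificate, where $\varphi$ says that there are $y_1,\dots,y_s$ with
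\[
\varphi_i(a,y_i)\quad(1\le i\le s),\qquad \|x-p(y)\|_2<\ee/4.
\]
\item[(C2)] Let $J\geq384/(\ee\eta)$ be an integer, let $\delta\leq\ee/(12J)$, and let $(\varphi_i,\delta,\eta/3)$ be certificates for $i=1,2$. Then $(\varphi,\ee,\eta)$ is a certificate, where $\varphi$ says that there are $y_1,y_2$ with
\[
\varphi_1(a,y_1),\quad\varphi_2(a,y_2),\quad |\tau(y_1^j)|<1/J\ \ (1\le j\le J),\quad\|y_1xy_2^*-x\|_2<\delta.
\]
\end{enumerate}
\end{defn}

The side conditions in these rules are decidable, so the set of certificates is computably enumerable. It is also invariant under renaming parameters.

\begin{lem}\label{cover}
Let $(\varphi,\ee,\eta)$ be a certificate. For every $n$ and every choice of parameters $a$ in $U(n)$, the set $\{x\in U(n):\M_n\models\varphi(a,x)\}$ is a union of at most $e^{\eta n^2}$ sets of $\|\cdot\|_2$-diameter at most $\ee$.
\end{lem}

\begin{proof}
We induct on the rules. For (C0), one set suffices.

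For (C1), group the unitaries $x$ according to the covering sets that contain their witnesses $y_1,\dots,y_s$. There are at most $e^{\eta n^2}$ groups. Each has diameter at most $\ee/4+L(p)\delta+\ee/4\le\ee$.

For (C2), the same procedure gives at most $e^{2\eta n^2/3}$ groups. Fix a nonempty group $X$, and let $v_1,v_2$ be the witnesses for one of its elements. On the Hilbert space $(\M_n,\|\cdot\|_2)$ define
\[
T\xi=v_1\xi v_2^*,\qquad S=\frac1J\sum_{j=0}^{J-1}T^j.
\]
Then $T$ is unitary and $S$ is normal. Since $\Tr(T^j)=n^2\tr(v_1^j)\overline{\tr(v_2^j)}$, the moment bounds on $v_1$ give $\Tr(S^*S)\le2n^2/J$. Let $V$ be the span of the eigenvectors of $S$ whose eigenvalues have modulus at least $1/2$. Then $\dim_{\mathbb C}V\leq8n^2/J$.

Every $x\in X$ satisfies $\|Tx-x\|_2\leq3\delta$, and hence $\|Sx-x\|_2\le3J\delta/2$. Therefore
\[
\operatorname{dist}(x,V)\le2\|Sx-x\|_2\le\ee/4.
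\]
By the volume bound, the unit ball of $V$ is covered by at most
\[
(1+8/\ee)^{16n^2/J}\le e^{128n^2/(\ee J)}\le e^{\eta n^2/3}
\]
balls of radius $\ee/4$. Subdivide $X$ according to the ball that contains the projection of $x$ onto $V$. Each piece has diameter at most $\ee$.
\end{proof}

\subsection{Thin unitaries}
Let $P\subset M$ be any inclusion of tracial von Neumann algebras. Call $x\in U(M^\cU)$ \emph{thin} if, for all positive rationals $\ee,\eta$, there are a certificate $(\varphi,\ee,\eta)$ and parameters $a$ in $U(P^\cU)$ such that $M^\cU\models\varphi(a,x)$. This definition makes no reference to matrices.

\begin{prop}\label{thin}
Every unitary in the malnormal closure of $P^\cU$ in $M^\cU$ is thin.
\end{prop}

\begin{proof}
Let $Q$ be the von Neumann algebra generated by the thin unitaries. By (C0), it contains $P^\cU$. It suffices to show that all unitaries of $Q$ are thin and that $Q$ is malnormal.

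Let $x\in U(Q)$, and fix $\ee,\eta$. There are thin unitaries $y_1,\dots,y_s$ and a polynomial $p$ with $\|x-p(y)\|_2<\ee/4$. Choose $\delta$ with $L(p)\delta\le\ee/2$. Each $y_i$ satisfies a certificate $(\varphi_i,\delta,\eta/s)$, and after renaming we may assume that these use disjoint parameters. By (C1), $x$ satisfies a certificate $(\varphi,\ee,\eta)$. So $x$ is thin.

Now let $x\in U(M^\cU)$ with $xQx^*\cap Q$ diffuse. Choose a Haar unitary $y_1$ in this intersection and put $y_2=x^*y_1x\in Q$. Both are thin by the previous paragraph, and $y_1xy_2^*=x$. Given $\ee,\eta$, choose $J$ and then $\delta$ as in (C2). That rule shows that $x$ is thin, so $x\in Q$.
\end{proof}

\subsection{Forbidden conditions}
For nonzero integers $m_1,\dots,m_k$, put
\begin{equation}\label{F}
F(x,z)=\tau\big((x_1-\tau(x_1))z^{m_1}\cdots(x_k-\tau(x_k))z^{m_k}\big),\qquad L=2^k\sum_i|m_i|.
\end{equation}
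On unitaries, $F$ is $L$-Lipschitz in $z$. It is also $L$-Lipschitz in $x$ for the metric $\max_i\|x_i-x_i'\|_2$.

\begin{defn}
Given $F$ and $L$ as in \eqref{F} and certificates $(\varphi_i,\ee,\ee^2/(48k))$ for $1\le i\le k$, let $\psi(a,z)$ say that there are $x_1,\dots,x_k$ with
\[
\varphi_i(a,x_i)\quad(1\le i\le k),\qquad|F(x,z)|>3L\ee.
\]
Conditions of this form are called \emph{forbidden}. A separable tracial von Neumann algebra $P$ is \emph{admissible} if $P*L(\Z)$ satisfies no forbidden condition $\psi(a,z)$ with parameters $a$ in $U(P)$ and with $z$ the generator of $L(\Z)$.
\end{defn}

The set of forbidden conditions is computably enumerable.

\begin{prop}\label{emb}
Every embeddable $P$ is admissible.
\end{prop}

\begin{proof}
Fix a forbidden condition $\psi$. We first claim that
\begin{equation}\label{rare}
\sup_a\ \mathbb P\big(\M_n\models\psi(a,Z_n)\big)\longrightarrow0,
\end{equation}
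where the supremum is over deterministic parameters in $U(n)$.

We have $\sup_{x\in U(n)^k}|\E F(x,Z_n)|\to0$. Otherwise we could pass to a sequence of counterexamples converging in $*$-moments and contradict Fact \ref{free}. So for large $n$ this supremum is at most $L\ee$.

Fix $a$. Apply Lemma \ref{cover} to each $\varphi_i$, and choose one unitary in each nonempty covering set. This gives at most $e^{n^2\ee^2/48}$ tuples $x'$, none of which depends on $Z_n$. By Fact \ref{conc}, outside an event of probability at most $4e^{-n^2\ee^2/48}$ they all satisfy $|F(x',Z_n)|\le2L\ee$. Any tuple $x$ satisfying the $\varphi_i$ is within $\ee$ of some $x'$, so then $|F(x,Z_n)|\le3L\ee$. This proves \eqref{rare}.

Suppose now that $P*L(\Z)\models\psi(a,z)$. Choose the witnesses of the form $e^{ih(b,z)}$, where $b$ is a finite tuple in $U(P)$ which includes the parameters occurring in $\psi$. The inequalities in $\psi$ then define a neighborhood of the $*$-distribution of $(b,z)$. Choose $n_j\to\infty$ and tuples $b_j$ in $U(n_j)$ converging to $b$ in $*$-moments. By Fact \ref{free}, $(b_j,Z_{n_j})$ lies in that neighborhood with probability tending to $1$. This contradicts \eqref{rare}.
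\end{proof}

\begin{prop}\label{adm}
Let $P$ be admissible and $M=P*L(\Z)$. Then $z$ is free from the malnormal closure $Q$ of $P^\cU$ in $M^\cU$.
\end{prop}

\begin{proof}
Lifting unitaries shows that $M^\cU$ satisfies no forbidden condition $\psi(a,z)$ with $a$ in $U(P^\cU)$. Let $x_1,\dots,x_k\in U(Q)$, and let $F,L$ be as in \eqref{F}. By Proposition \ref{thin}, for each rational $\ee>0$ the $x_i$ satisfy certificates $(\varphi_i,\ee,\ee^2/(48k))$, which we may take to have disjoint parameters. Hence $|F(x,z)|\le3L\ee$ for every $\ee$, and $F(x,z)=0$.

The elements $x-\tau(x)$ with $x\in U(Q)$ span $Q\ominus\mathbb C$. So all alternating centered words of even length in $Q$ and $W^*(z)$ have trace zero. The case of odd length follows by traciality and induction.
\end{proof}

\section{Uncountably many orbits without Connes embeddability}

\begin{thm}\label{exist}
Let $\Sigma$ be a finite set of conditions without free variables, none of which holds in any matrix algebra. There is a separable II$_1$ factor $P$ which is admissible and not embeddable, and such that $P*L(\Z)$ satisfies no member of $\Sigma$.
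\end{thm}

\begin{proof}
For a Turing machine $e$, let $X_e$ be the set of tracial states $\chi$ on $\mathbb C[\Gamma_e]$ with $\chi(f_e)\geq3/4$. View it inside the compact cube
\[
K_e=\big([-1,1]+i[-1,1]\big)^{\Gamma_e}.
\]
It is cut out by the constraints
\[
\chi(1)=1,\quad\chi(g^{-1})=\overline{\chi(g)},\quad\chi(gh)=\chi(hg),\quad\chi(q^*q)\geq0,\quad\chi(f_e)\geq3/4,
\]
where $g,h\in\Gamma_e$ and $q\in(\mathbb Q+i\mathbb Q)[\Gamma_e]$. These form a list $C_1,C_2,\dots$, computable from $e$, of closed subsets of $K_e$. Each is defined over $\mathbb Q$ by finitely many linear relations.

For $\chi\in X_e$, put $P_\chi=N_\chi*L(\F_2)$ and $M_\chi=P_\chi*L(\Z)$. Both are separable II$_1$ factors. Call $\chi$ \emph{bad} if $P_\chi$ is not admissible or $M_\chi$ satisfies a member of $\Sigma$.

\smallskip
\emph{Claim. The set $E=\{e:\text{every }\chi\in X_e\text{ is bad}\}$ is computably enumerable.}
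\smallskip

Enumerate all choices of the following data:
\begin{itemize}
\item a condition which is forbidden or belongs to $\Sigma$;
\item for each of its parameters, an expression $e^{ih}$ with $h$ a self-adjoint polynomial in the generators of $\Gamma_e*\F_2$;
\item for each of its witnesses, such an expression in the generators of $\Gamma_e*\F_2*\Z$.
\end{itemize}
Substituting these expressions and evaluating in $M_\chi$ turns the condition into finitely many inequalities $g_j(\chi)>0$. By density, $\chi$ is bad if and only if they all hold for some choice of the data.

By freeness, the trace in $M_\chi$ of a word in the generators is a computable integer polynomial in finitely many values of $\chi$. The norm of each $h$ is at most the sum of the moduli of its coefficients. Truncating the exponential series therefore lets us compute, for each $r$, rational polynomials $g_{j,r}$ in finitely many real coordinates of $K_e$ with $|g_j-g_{j,r}|\le1/r$ on $X_e$. All the $g_j(\chi)$ are positive if and only if, for some $r$, all the $g_{j,r}(\chi)$ exceed $1/r$.

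We thus obtain a list $V_1,V_2,\dots$ of open subsets of $K_e$, computable from $e$, whose union meets $X_e$ exactly in the bad traces. Each $V_i$ is defined by finitely many strict rational polynomial inequalities. By compactness of $K_e$,
\[
e\in E\iff\text{there is $r$ with }\ C_1\cap\dots\cap C_r\subset V_1\cup\dots\cup V_r.
\]
For fixed $e$ and $r$ this inclusion is a first-order statement about finitely many real numbers. It is decidable by Tarski's theorem \cite{Tar}. This proves the claim.

If $e$ halts, then $X_e$ contains the normalized trace $\chi$ of a finite dimensional representation, by Theorem \ref{mip}. For this $\chi$, both $P_\chi$ and $M_\chi$ are embeddable. So $P_\chi$ is admissible by Proposition \ref{emb}, and $M_\chi$ satisfies no member of $\Sigma$. Hence $e\notin E$.

Thus $E$ is contained in the set of non-halting machines. That set is not computably enumerable, so some non-halting $e$ lies outside $E$. Choose $\chi\in X_e$ which is not bad. By \eqref{nonemb}, $N_\chi$ is not embeddable, and $P=P_\chi$ has the required properties.
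\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $P$ from Theorem \ref{exist}, and let $Q$ be the malnormal closure of $P^\cU$ in $M^\cU$. Part (1) is Proposition \ref{adm}. In particular $z\notin Q$.

Fix $a\in\cH(P)$. Its orbit lies in $Q$, so it does not contain $z$. By Fact \ref{dich}, $\fO(M)=\mathfrak c$. Both entropies are $-\infty$ because $P$ is not embeddable. This proves (2).

Let $u\in\cH(M^\cU)$. By Fact \ref{conj}, $u=waw^*$ for some unitary $w$, so the orbit of $u$ lies in $wQw^*$. Suppose that $M\subset wQw^*$. Then $Q\cap wQw^*$ contains $a$ and is therefore diffuse. Malnormality gives $w\in Q$, and so $z\in Q$, a contradiction. This proves (3).

Finally, suppose that $M_1,\dots,M_{j-1}$ have been constructed. Since $M_i$ is not embeddable, the $*$-distribution of some finite tuple of its unitaries has a neighborhood containing no tuple of unitary matrices. So $M_i$ satisfies a condition $\sigma_i$, without free variables, that holds in no matrix algebra. Apply Theorem \ref{exist} with $\Sigma=\{\sigma_1,\dots,\sigma_{j-1}\}$ to obtain $M_j$. For $i<j$, no ultrapower of $M_j$ satisfies $\sigma_i$, and hence none contains $M_i$.
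\end{proof}

\section{Single orbit and amplifications}

\subsection{The group of an orbit}
Let $M$ be a separable II$_1$ factor and $R\subset M$ a hyperfinite II$_1$ subfactor. By Fact \ref{dich}, $\cH(R^\cU)$ lies in a single orbit $O$ of $M^\cU$. We use this orbit to define $G(M)$ and $\fA(M)$. Replacing $R$ by a II$_1$ subfactor of $R$ does not change $O$. Every unitary in a II$_1$ factor commutes with a Haar unitary, so $U(R)\subset G(M)$.

\begin{lem}\label{gen}
The group $G(M)$ is generated by the unitaries of $M^\cU$ that commute with some element of $\cH(R^\cU)$. Moreover, $\fO(M)=1$ if and only if $G(M)=U(M^\cU)$.
\end{lem}

\begin{proof}
Let $G_0$ be the group generated by these unitaries. We show, by induction along paths, that every element of $O$ has the form $gcg^*$ with $g\in G_0$ and $c\in\cH(R^\cU)$.

Suppose that a Haar unitary $w$ commutes with $gcg^*$, and put $v=g^*wg$. The algebra $W^*(c,v)$ is separable and abelian. By Fact \ref{conj} applied to $R$, it has a trace-preserving embedding $\theta$ in $R^\cU$ with $\theta(c)=c$. By the same fact applied to $M$, there is $y\in U(M^\cU)$ with $y\theta(\cdot)y^*=\mathrm{id}$. Then $y$ commutes with $c$, and $w=(gy)\theta(v)(gy)^*$. This completes the induction. A unitary commuting with $gcg^*$ belongs to $gG_0g^*=G_0$, so $G_0=G(M)$.

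If $\fO(M)=1$, then $O=\cH(M^\cU)$, so $G(M)=U(M^\cU)$. Conversely, conjugation by $G(M)$ preserves $O$, and all Haar unitaries of $M^\cU$ are conjugate.
\end{proof}

\begin{lem}\label{givens}
Let $p\in R$ be a nonzero projection. If $u+1-p\in G(M)$ for every $u\in U(pM^\cU p)$, then $\fO(M)=1$.
\end{lem}

\begin{proof}
Choose matrix units $(e_{ij})_{i,j\le n}$ in $R$ with $2/n\le\tau(p)$, and write $M^\cU=\M_n(C)$. Since $U(R)\subset G(M)$, the group $G(M)$ contains every unitary that is the identity off some $e_{ii}+e_{jj}$.

The range projection of a column $(a,b)^{\mathsf T}$ over $C$ is subequivalent to $e_{11}$ in $\M_2(C)$. Hence some unitary of $\M_2(C)$ takes this column to one of the form $(a',0)^{\mathsf T}$. Finitely many such row operations make any unitary of $\M_n(C)$ upper triangular. An upper triangular unitary is diagonal, because $C$ is finite. Therefore $G(M)=U(M^\cU)$.
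\end{proof}

\begin{lem}\label{corner}
Write $R=R_1\overline\otimes R_0$, where $R_1$ is a factor and $R_0$ is a II$_1$ factor. Let $p\in R_1$ be a nonzero projection, and use $pR_0$ to define $G(pMp)$. Then:
\begin{enumerate}
\item $g+1-p\in G(M)$ for every $g\in G(pMp)$;
\item $\fA(pMp)=p\fA(M)p$.
\end{enumerate}
Consequently, linear connectedness is invariant under all amplifications.
\end{lem}

\begin{proof}
If $y\in U(pM^\cU p)$ commutes with $pc$, where $c\in\cH(R_0^\cU)$, then $y+1-p$ commutes with $c$. With Lemma \ref{gen}, this gives (1) and the inclusion $\subset$ in (2).

Choose partial isometries $v_1=p,v_2,\dots,v_r\in R_1$ with $v_i^*v_i\le p$ and $\sum_iv_iv_i^*=1$. By Lemma \ref{gen}, an element of $G(M)$ is a product $y_1\cdots y_k$ in which $y_j$ commutes with some $c_j\in\cH(R_0^\cU)$. Then $py_1\cdots y_kp$ is a finite sum of products of the elements $v_i^*y_jv_l$. Each of these lies in $\{pc_j\}'\cap pM^\cU p$, which is spanned by its unitaries. This proves (2).

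Since $R\subset\fA(M)$, the formula $x=\sum_{i,l}v_i(v_i^*xv_l)v_l^*$ now shows that $M$ is linearly connected if and only if $pMp$ is. Taking $R_1$ of type II$_1$ allows $\tau(p)$ to be arbitrary.
\end{proof}

\subsection{From linear spans to paths}
In part (2) below we turn a linear combination of unitaries into a product. The device comes from quantum computation, where it is known as oblivious amplitude amplification \cite{BCCKS}. We also use de la Harpe's theorem \cite{dlH} that the unitary group of a II$_1$ factor is simple modulo scalars. It applies to $M^\cU$, since any two unitaries lie in a separable II$_1$ subfactor.

\begin{proof}[Proof of Theorem \ref{B}]
(1) By Lemmas \ref{gen}, \ref{corner}(1) and \ref{givens}, a factor has one orbit whenever one of its corners does.

(2) If $\fO(M^t)=1$, then $M^t$ is linearly connected by Lemma \ref{gen}. So is $M$, by Lemma \ref{corner}.

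Conversely, assume that $\fA(M)=M^\cU$. We first bound the number of terms needed in a linear combination. Let $G_k$ consist of the products of $k$ unitaries, each commuting with an element of $\cH(R^\cU)$. Put
\[
S_k=\Big\{\sum_{l=1}^k\lambda_lg_l:\ |\lambda_l|\le k,\ g_l\in G_k\Big\}.
\]

The set $S_k$ is closed, by the following diagonal argument. Suppose $x^{(j)}\in S_k$ and $x^{(j)}\to x$. We may assume that the coefficients converge. Lift all the unitaries involved in $x^{(j)}$, lifting those from $R^\cU$ to $U(R)$. On some set $A_j\in\cU$, the commutation relations, the first $j$ Haar moment relations and the formula for $x^{(j)}$ hold to within $1/j$, and the lifts of $x^{(j)}$ and $x$ are at distance at most $\|x^{(j)}-x\|_2+1/j$. Take the $A_j$ decreasing with empty intersection. Using the $j$-th lifts on $A_j\setminus A_{j+1}$ shows that $x\in S_k$.

The Banach space $M^\cU$ is the union of the $S_k$. By Baire's theorem, some $S_k$ contains an operator norm ball, so $S_k-S_k$ contains a ball around $0$. Thus every element of $M^\cU$ is a linear combination of $m=2k$ elements of $G(M)$. Put $n=m+2$, and define $\widetilde G=G(\M_n(M))$ using the subfactor $\M_n\otimes R$.

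Let $x\in U(M^\cU)$. Since $G(M)$ contains the scalars, we can write $x=\sum_{l\le m}\lambda_lg_l$ with $\lambda_l\geq0$. Choose $r\geq1$ so large that $\theta=\pi/(4r+2)$ satisfies $\sin\theta\sum_l\lambda_l\le1$. Put $\alpha_l=\lambda_l\sin\theta$ for $l\le m$, and
\[
\alpha_{m+1}=\alpha_{m+2}=\tfrac12\Big(1-\sum_{l\le m}\alpha_l\Big),\qquad g_{m+1}=1,\qquad g_{m+2}=-1.
\]
Let $V\in U(n)$ have first column $(\sqrt{\alpha_l})_l$, and put $W=V^*\operatorname{diag}(g_1,\dots,g_n)V$. Then $W\in\widetilde G$ by Lemma \ref{corner}(1). With $p=e_{11}\otimes1$ and $\xi=e_{11}\otimes x$ we have $pWp=(\sin\theta)\xi$. Hence
\[
Wp=(\sin\theta)\xi+(\cos\theta)\zeta,\qquad\text{where }p\zeta=0\text{ and }\zeta^*\zeta=p.
\]

Both $\rho=1-2p$ and $\rho'=2WpW^*-1$ belong to $\widetilde G$. Write $\omega_\beta=(\sin\beta)\xi+(\cos\beta)\zeta$. Direct computation gives $\rho\,\omega_\beta=\omega_{-\beta}$ and $\rho'\omega_\beta=\omega_{2\theta-\beta}$. Therefore $W'=(\rho'\rho)^rW\in\widetilde G$ satisfies
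\[
W'p=\omega_{(2r+1)\theta}=\xi.
\]
It follows that $W'(e_{11}\otimes u+1-p)W'^*=e_{11}\otimes xux^*+1-p$ for all $u\in U(M^\cU)$.

Since $x$ was arbitrary, the group
\[
K=\{u\in U(M^\cU):e_{11}\otimes u+1-p\in\widetilde G\}
\]
is normal in $U(M^\cU)$. It contains $U(R)$, so $K=U(M^\cU)$ by de la Harpe's theorem. Lemma \ref{givens} gives $\fO(\M_n(M))=1$.

(3) Let $N\subset M$ have finite index, choose $R\subset N$, and let $M_1=\langle M,e_N\rangle$ be the basic construction. By \cite{PP} there are $b_1,\dots,b_s\in M$ with $\sum_ib_ie_Nb_i^*=1$, and $xe_N=[M:N]E_M(xe_N)e_N$ for all $x\in M_1$. Hence
\[
x=[M:N]\sum_iE_M(xb_ie_N)\,e_Nb_i^*\qquad(x\in M_1).
\]
This formula passes to ultrapowers, so $M_1^\cU$ is generated as an algebra by $M^\cU$ and $e_N$.

We have $\fA(M)\subset\fA(M_1)$. Also $e_N\in\fA(M_1)$, because it commutes with $R$. So if $M$ is linearly connected, then so is $M_1$, and so is its corner $N\cong e_NM_1e_N$. Conversely, if $N$ is linearly connected, then so is its amplification $M_1$. Applying the first implication to $M\subset M_1$ shows that $M$ is linearly connected.
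\end{proof}

\begin{cor}
Let $M$ be as in Theorem \ref{A}. Every II$_1$ factor obtained from $M$ by finitely many amplifications and passages to finite index subfactors or extensions is non-embeddable and has continuum many orbits.
\end{cor}

\begin{proof}
Choose $R\subset P$. Then $\fA(M)$ lies in the malnormal closure of $P^\cU$, which does not contain $z$. So $M$ is not linearly connected. By Lemma \ref{corner} and Theorem \ref{B}(3), neither is any factor in the statement. Each therefore has $\mathfrak c$ orbits, by Theorem \ref{B}(2) and Fact \ref{dich}. Each also has an amplification containing $M$, so it is not embeddable.
\end{proof}

\end{document}
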